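\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Upper blow-up and area in homogeneous groups]
{A short proof of the upper blow-up theorem and of the area formula in homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
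\subjclass[2020]{Primary 28A75. Secondary 53C17, 22E30.}
\keywords{homogeneous group, blow-up, spherical measure, area formula}

\begin{abstract}
Magnani's upper blow-up theorem computes the Federer density of the intrinsic measure of a $C^1$ submanifold in a homogeneous group. It applies to algebraically regular points of maximum degree, under one of four additional assumptions. We prove it by a single differential inequality along straight lines. The argument needs none of the four assumptions, and it shows that every point of maximum degree is algebraically regular. The area formula for the spherical measure follows. We include direct proofs of the two negligibility results that it requires.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In a homogeneous group, the metric size of a smooth submanifold depends on the position of its tangent spaces with respect to the grading. This position is recorded by the pointwise degree, which goes back to Gromov \cite[Section 0.6.B]{Gro}. Magnani and Vittone \cite{MV} associated with each submanifold $\Sigma$ of degree $N$ an explicit \emph{intrinsic measure} $\mu_\Sigma$. The area problem is to express $\mu_\Sigma$ in terms of the spherical measure $\cS^N_0$. General differentiation theorems \cite{Mag15}, \cite{LM} reduce it to two questions: computing the Federer density $\theta^N(\mu_\Sigma,\cdot)$ at points of maximum degree, and deciding whether the other points are negligible.

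The first question requires a blow-up of $\Sigma$. For $C^{1,1}$ submanifolds of stratified groups this was obtained in \cite{MV}. There one first uses brackets of tangent vector fields to show that the \emph{homogeneous tangent space} $A_p\Sigma$ is a subgroup, that is, that $p$ is \emph{algebraically regular}. For $C^1$ submanifolds such brackets are not available. Curves were treated by Korte and Magnani \cite{KM}, and transversal points by Magnani, Tyson and Vittone \cite{MTV}.

The upper blow-up theorem of Magnani \cite[Theorem 1.1]{Mag19} gives the Federer density at an algebraically regular point $p$ of maximum degree in four cases: $p$ is horizontal, the group has step two, $\Sigma$ is a curve, or $p$ is transversal. More recently, Corni, Essebei and Magnani \cite{CEM} settled the Engel group with the help of Stokes' theorem. They describe the blow-up in general Carnot groups as largely open.

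Our purpose is to give a short proof of Magnani's theorem. The proof makes no distinction between the four cases, and it establishes the following stronger statement. All terms are defined in Sections~\ref{s:notions} and~\ref{s:measures}.

\begin{The}[Upper blow-up]\label{t:upper}
Let $\Sigma$ be a $C^1$ submanifold of degree $N$ in a homogeneous group $\G$ with homogeneous distance $d$. Then every point $p\in\Sigma$ of degree $N$ is algebraically regular and satisfies
\begin{equation}\label{e:upper}
\theta^N(\mu_\Sigma,p)=\beta_d(A_p\Sigma).
\end{equation}
\end{The}

The \emph{spherical factor} $\beta_d(A_p\Sigma)$ is the largest Euclidean area cut from $A_p\Sigma$ by a closed metric unit ball containing the origin.

The idea is as follows. Translate $p$ to the origin and write $\Sigma$ as a graph over $A=A_p\Sigma$. Since the degree is maximal, the dilated graphs are almost tangent to the left invariant distribution generated by $A$. The lines $t\mapsto ty$, with $y\in A$, are exactly tangent to this distribution, because they are one-parameter subgroups. This is true whether or not $A$ is a subgroup. The usual stability estimate for ordinary differential equations then keeps the dilated graphs close to these lines, so they converge to $A$. Formula \eqref{e:upper} follows from the triangle inequality.

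In \cite[Sections 3--6]{Mag19} the blow-up is obtained from a block normal form of the tangent frame, a weighted reparametrization and an induction on the layers. One term of the induction is controlled by a lemma of \cite{MV} on the group law, which needs algebraic regularity. Another is examined separately in each of the four cases. Here all of these steps are replaced by Lemma~\ref{l:planes} and Theorem~\ref{t:blowup}. The proof of Theorem~\ref{t:upper} uses no earlier result on submanifolds of homogeneous groups.

Several ingredients are not new. The graph over $A_p\Sigma$, and the idea of following the blow-up along curves in $\Sigma$ that solve a differential equation, are in \cite{MV}. The description of degrees through dilations of multivectors appears in \cite{MTV}. Rescaling a distribution and passing to the limit in its trajectories is the standard mechanism of nilpotent approximation \cite{Bel}, which Ghezzi and Jean \cite{GJ} applied to smooth equisingular submanifolds. Integration along rays is a classical way to prove the Frobenius theorem \cite[Section 10.9]{Die}. The observation made here is that comparison with one-parameter subgroups requires only continuous tangent planes, and no algebraic information on $A_p\Sigma$.

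We denote by $\cM_\Sigma$ the set of points of maximum degree and by $\cC_\Sigma=\Sigma\setminus\cM_\Sigma$ the characteristic set.

\begin{The}[Area formula]\label{t:area}
Let $\Sigma\subset\G$ be a $C^1$ submanifold of degree $N$ and let $B\subset\Sigma$ be a Borel set. Then
\begin{equation}\label{e:areaM}
\mu_\Sigma(B)=\int_{B\cap\cM_\Sigma}\beta_d(A_p\Sigma)\,d\cS^N_0(p).
\end{equation}
In particular, if $\cS^N_0(\cC_\Sigma)=0$, then
\begin{equation}\label{e:area}
\mu_\Sigma(B)=\int_B\beta_d(A_p\Sigma)\,d\cS^N_0(p).
\end{equation}
The condition $\cS^N_0(\cC_\Sigma)=0$ holds whenever $\Sigma$ is horizontal, transversal or one dimensional.
\end{The}

This contains all four cases of \cite[Theorem 1.3]{Mag19}, since in the step two case of that theorem the negligibility of $\cC_\Sigma$ is a hypothesis. As in \cite{Mag19}, we pass from densities to measures by a general differentiation theorem for metric spaces (Theorem~\ref{t:diff}). The negligibility results for transversal submanifolds and for curves are due to \cite{MTV} and \cite{KM}, and they are quoted in \cite{Mag19}. We prove both in Section~\ref{s:area}, in every homogeneous group.

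For an arbitrary $C^1$ submanifold the characteristic set need not be negligible (Remark~\ref{r:kaufman}). By Theorem~\ref{t:area}, what remains of the area problem is to find out when it is.

\section{Basic notions}\label{s:notions}

\subsection{Homogeneous groups}
A \emph{homogeneous group} of step $\iota$ is a finite dimensional real Lie algebra
\[
\G=H^1\oplus\cdots\oplus H^\iota,\qquad [H^i,H^j]\subset H^{i+j},
\]
where $H^\iota\ne\{0\}$ and $H^j=\{0\}$ for $j>\iota$. It carries the polynomial Baker--Campbell--Hausdorff product $xy=x+y+\frac12[x,y]+\cdots$. The \emph{dilation} $\delta_r$, for $r>0$, is the linear automorphism that multiplies $H^j$ by $r^j$. We fix a scalar product that makes the layers $H^j$ orthogonal. Its norm is $|\cdot|$, and $g$ is the left invariant Riemannian metric that agrees with it at the origin. The Lebesgue measure $\vol$ of $\G$ is left invariant \cite{FS}.

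We also fix a \emph{homogeneous distance} $d$, namely a left invariant distance such that $d(\delta_rx,\delta_ry)=r\,d(x,y)$. It induces the Euclidean topology and its closed balls $\B(x,r)$ are compact, see \cite{LR}. We write $\B=\B(0,1)$.

All tangent spaces of the vector space $\G$ are identified with $\G$. Let $L_x:\G\to\G$ be the differential at $0$ of the left translation $y\mapsto xy$. It is invertible and polynomial in $x$, and $L_0$ is the identity. Moreover,
\begin{equation}\label{e:L}
\delta_rL_x=L_{\delta_rx}\,\delta_r,\qquad
L_{ty}\,y=y,\qquad
\frac{d}{dt}\Big|_{t=0}L_{ty}\,v=\frac12[y,v].
\end{equation}
These identities follow by differentiating, respectively, $\delta_r(xy)=(\delta_rx)(\delta_ry)$, the equality $(ty)(sy)=(t+s)y$, and the formula for the product.

\subsection{Degrees and homogeneous tangent spaces}
A linear map of $\G$ and the map it induces on $\Lambda_n\G$ are denoted by the same symbol. Fix an orthonormal basis $(e_1,\ldots,e_q)$ of $\G$ with $e_i\in H^{d_i}$. The \emph{degree} of $e_{i_1}\wedge\cdots\wedge e_{i_n}$ is $d_{i_1}+\cdots+d_{i_n}$. Let $\pi_k$ be the orthogonal projection of $\Lambda_n\G$ onto the span of the basis $n$-vectors of degree $k$. Then $\delta_r=\sum_kr^k\pi_k$ on $\Lambda_n\G$.

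For a subspace $W\subset\G$, the orthogonal projection onto $W$ is $P_W$. On the Grassmannian of $n$-dimensional subspaces we use the distance $\dist(W,W')=\|P_W-P_{W'}\|$. Recall that the simple $n$-vectors form a closed cone, and that the $n$-plane $\{v:v\wedge\xi=0\}$ represented by a nonzero simple $n$-vector $\xi$ depends continuously on $\xi$.

Throughout, $\Sigma\subset\G$ is an embedded $C^1$ submanifold of dimension $n\ge1$. For $x\in\Sigma$ we set
\[
V_x=L_x^{-1}(T_x\Sigma)
\]
and we let $\xi_x$ be any simple $n$-vector representing $V_x$.

\begin{Def}
The \emph{degree of $\Sigma$ at $x$} is $d_\Sigma(x)=\max\{k:\pi_k\xi_x\ne0\}$. The \emph{degree of $\Sigma$} is $N=\max_\Sigma d_\Sigma$. The \emph{homogeneous tangent space} at $x$ is
\[
A_x\Sigma=\{v\in\G: v\wedge\pi_{d_\Sigma(x)}\xi_x=0\}.
\]
The point $x$ is \emph{algebraically regular} if $A_x\Sigma$ is a subalgebra, or equivalently a subgroup, of $\G$.
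\end{Def}

The set $\cM_\Sigma=\{x\in\Sigma:\pi_N\xi_x\neq0\}$ is open in $\Sigma$. A left translation of both $\Sigma$ and $x$ does not change $V_x$, so it changes neither the degree nor the homogeneous tangent space.

\begin{Def}
The submanifold $\Sigma$ is \emph{horizontal} if $A_x\Sigma$ is a subgroup contained in $H^1$ for every $x\in\Sigma$. It is \emph{transversal} if for some $x\in\Sigma$, some $\ell\in\{1,\ldots,\iota\}$ and some subspace $S\subset H^\ell$ we have
\begin{equation}\label{e:vertical}
A_x\Sigma=S\oplus H^{\ell+1}\oplus\cdots\oplus H^\iota.
\end{equation}
\end{Def}

\section{Dilated tangent planes and graphs}\label{s:planes}

Maximality of the degree enters the blow-up only through part (iii) of the next lemma.

\begin{Lem}\label{l:planes}
Let $p\in\Sigma$ and set $M=d_\Sigma(p)$, $A=A_p\Sigma$ and $P=P_A$.
\begin{enumerate}
\item[(i)] The space $A$ has dimension $n$, $\delta_rA=A$ and $\det(\delta_r|_A)=r^M$.
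\item[(ii)] The projection $P$ commutes with dilations and $P\xi_p=\pi_M\xi_p$.
\item[(iii)] If $M=N$, then $\delta_{1/r}V_x\to A$ as $(x,r)\to(p,0)$, with $x\in\Sigma$ and $r>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $\xi_x$ continuously for $x$ near $p$ and set $\omega=\pi_M\xi_p\ne0$. The plane $\delta_{1/r}V_x$ is represented by
\begin{equation}\label{e:plucker}
r^M\delta_{1/r}\xi_x=\sum_{k\le d_\Sigma(x)}r^{M-k}\,\pi_k\xi_x .
\end{equation}
For $x=p$ this tends to $\omega$ as $r\to0$. Hence $\omega$ is simple and represents $A$, and (i) follows from $\delta_r\omega=r^M\omega$.

The self-adjoint map $\delta_r$ preserves $A$, so it commutes with $P$. On $\Lambda_n\G$, the map $P$ is the orthogonal projection onto $\Lambda_nA=\R\omega$. Since $\xi_p-\omega$ is orthogonal to $\omega$, we get (ii).

If $M=N$, then $d_\Sigma(x)\le M$ for every $x$, so \eqref{e:plucker} contains no negative power of $r$. It therefore tends to $\omega$ as $(x,r)\to(p,0)$, which proves (iii).
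\end{proof}

Suppose now that $p=0\in\cM_\Sigma$, and keep the notation $A$ and $P$. By (ii) we have $P\xi_0\neq0$, so $P$ maps $T_0\Sigma=V_0$ isomorphically onto $A$. The inverse function theorem gives an open neighborhood $U$ of $0$ in $A$ and a $C^1$ parametrization $\Psi:U\to\Sigma$ of a neighborhood of $0$ in $\Sigma$, with $\Psi(0)=0$ and $P\Psi(y)=y$. We define the \emph{dilated graphs}
\[
\Psi_r=\delta_{1/r}\circ\Psi\circ\delta_r:\ \delta_{1/r}U\to\G.
\]
Their domains contain any given compact subset of $A$ when $r$ is small. Since $P$ commutes with dilations,
\begin{equation}\label{e:graph}
P\Psi_r(y)=y.
\end{equation}
The image of $d\Psi_r(y)$ is $\delta_{1/r}L_xV_x$, where $x=\Psi(\delta_ry)$. By the first identity of \eqref{e:L}, this means that
\begin{equation}\label{e:tangent}
d\Psi_r(y)(A)=L_{\Psi_r(y)}W_r(y),\qquad\text{where}\quad W_r(y)=\delta_{1/r}V_{\Psi(\delta_ry)}.
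\end{equation}

\section{Blow-up along straight lines}\label{s:blowup}

\begin{The}[Blow-up]\label{t:blowup}
Let $0\in\Sigma$ have maximum degree and let $A=A_0\Sigma$. Then $\Psi_r(y)\to y$ as $r\to0^+$, uniformly on compact subsets of $A$. Moreover, $A$ is a subalgebra of $\G$.
\end{The}

\begin{proof}
\emph{The differential equation.} For $x\in\G$ and an $n$-plane $W$, consider the map $PL_xP_W|_A:A\to A$. It is the identity when $(x,W)=(0,A)$, so it is invertible for nearby pairs. For these pairs $P$ maps $L_xW$ isomorphically onto $A$, with inverse
\[
F(x,W)=L_xP_W\,(PL_xP_W|_A)^{-1}:A\to L_xW\subset\G.
\]
This is a smooth function of $x$ and $P_W$. Hence there are $C,\rho>0$ such that $F$ is defined on $\Omega=\{(x,W):|x|\le2\rho,\ \dist(W,A)\le\rho\}$ and satisfies there
\begin{equation}\label{e:lip}
\|F(x,W)-F(x',A)\|\le C\big(|x-x'|+\dist(W,A)\big).
\end{equation}
Decreasing $\rho$, we may assume that $C\rho\le1/2$. By \eqref{e:graph} and \eqref{e:tangent},
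\begin{equation}\label{e:ode}
d\Psi_r(y)=F\big(\Psi_r(y),W_r(y)\big)\qquad\text{whenever }\big(\Psi_r(y),W_r(y)\big)\in\Omega .
\end{equation}
Let $D=\{y\in A:|y|\le\rho\}$. For $y\in D$ and $0\le t\le1$, the vector $y=L_{ty}y$ belongs to $L_{ty}A$ and satisfies $Py=y$. Therefore
\begin{equation}\label{e:line}
F(ty,A)\,y=y.
\end{equation}

\emph{Comparison with lines.} By Lemma~\ref{l:planes}(iii),
\[
\ep_r=\sup_{y\in D}\dist(W_r(y),A)\to0\qquad\text{as }r\to0^+.
\]
Take $r$ so small that $\delta_rD\subset U$ and $\ep_r<\rho$. Fix $y\in D$ and for $0\le t\le 1$ set
\[
u(t)=\Psi_r(ty)-ty,\qquad m(t)=\max_{0\le s\le t}|u(s)|.
\]
Suppose that $m(t)\le\rho$. For $0\le s\le t$ the pair $(\Psi_r(sy),W_r(sy))$ then lies in $\Omega$, and \eqref{e:lip}, \eqref{e:ode} and \eqref{e:line} give
\[
|u'(s)|=\big|F\big(\Psi_r(sy),W_r(sy)\big)y-F(sy,A)y\big|\le\tfrac12\big(m(t)+\ep_r\big).
\]
Since $u(0)=0$, integration yields $m(t)\le\frac12(m(t)+\ep_r)$, that is, $m(t)\le\ep_r$. Thus the continuous function $m$ vanishes at $0$ and takes no value in $(\ep_r,\rho]$. It follows that $m(1)\le\ep_r$, and so
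\begin{equation}\label{e:estimate}
|\Psi_r(y)-y|\le\ep_r\qquad\text{for all }y\in D.
\end{equation}
Given a compact set $K\subset A$, fix $\lambda>0$ with $\delta_\lambda K\subset D$. The identity $\Psi_r=\delta_{1/\lambda}\circ\Psi_{r/\lambda}\circ\delta_\lambda$ and \eqref{e:estimate} give uniform convergence on $K$.

\emph{Algebraic regularity.} By \eqref{e:lip}, \eqref{e:ode} and \eqref{e:estimate}, the differentials $d\Psi_r(y)$ converge to $F(y,A)$ uniformly on $D$. In the interior of $D$, their limit must be the differential of $\lim_r\Psi_r$, which is the inclusion of $A$ in $\G$. Taking images, we get $L_yA=A$ for all small $y\in A$. Hence, for any $y,v\in A$, we have $L_{ty}v\in A$ for small $t$. The last identity of \eqref{e:L} now gives $[y,v]\in A$.
\end{proof}

\begin{Rem}
Apply the theorem at the point $\delta_{1/r}y$, with $r=d(y,0)$. It shows that the $H^j$ component of $\Psi(y)-y$ is $o(d(y,0)^j)$ as $y\to0$. Up to a change of parameters, this is the expansion proved in four cases in \cite[Theorem 6.1]{Mag19} and assumed in \cite[Theorem 3.2]{CEM}.
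\end{Rem}

\section{Measures and densities in homogeneous groups}\label{s:measures}

\subsection{Spherical measure and Federer density}
For $E\subset\G$ and $0<\ep\le\infty$, let
\[
\phi_\ep(E)=\inf\Big\{\sum_ir_i^N:\ E\subset\bigcup_i\B(x_i,r_i),\ 0<r_i<\ep\Big\},
\]
where the coverings are at most countable. The \emph{spherical measure} is $\cS_0^N=\sup_{\ep>0}\phi_\ep$. The set function $\phi_\infty$ is left invariant and countably subadditive, and it has the same null sets as $\cS_0^N$. The \emph{Federer density} of a measure $\mu$ at $p$ is
\begin{equation}\label{e:density}
\theta^N(\mu,p)=\limsup_{r\to0^+}\ \sup_{z\in\B(p,r)}\frac{\mu(\B(z,r))}{r^N}.
\end{equation}
We have written both definitions in terms of radii. They agree with those of \cite{Mag19} through the identity $\diam\B(x,r)=2r$, which is used there and which holds as soon as $H^1\ne\{0\}$.

The next statement is a special case of \cite[Theorem 5.7]{LM}, a result on metric spaces that refines \cite[Theorem 11]{Mag15}. It is not needed for Theorem~\ref{t:upper}.

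\begin{The}[Measure theoretic area formula]\label{t:diff}
Let $\mu$ be a Borel regular measure on $\G$, and let $E\subset\G$ be a Borel set covered by countably many open sets of finite $\mu$ measure. Assume that $\theta^N(\mu,\cdot)>0$ on $E$ and that $\mu$ vanishes on the $\cS_0^N$ null subsets of $E$. Then $\theta^N(\mu,\cdot)$ is a Borel function on $E$, and for every Borel set $B\subset E$ we have
\[
\mu(B)=\int_B\theta^N(\mu,p)\,d\cS_0^N(p).
\]
\end{The}

\subsection{The intrinsic measure and the spherical factor}
Let $\tilde g$ be any Riemannian metric on $\G$. Let $\sigma_{\tilde g}$ be the surface measure that it induces on $\Sigma$, and let $\tau_\Sigma(x)$ be a $\tilde g$-unit tangent $n$-vector at $x$. Its component of degree $N$ is $\tau^{\tilde g}_{\Sigma,N}(x)=L_x\pi_NL_x^{-1}\tau_\Sigma(x)$.

\begin{Def}
The \emph{intrinsic measure} of $\Sigma$ is the Borel regular measure on $\G$ given on Borel sets by
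\[
\mu_\Sigma(B)=\int_{B\cap\Sigma}\|\tau^{\tilde g}_{\Sigma,N}\|_g\,d\sigma_{\tilde g}.
\]
The \emph{spherical factor} of an $n$-dimensional subspace $A\subset\G$ is
\[
\beta_d(A)=\max_{z\in\B}\cH^n\big(A\cap\B(z,1)\big),
\]
where $\cH^n$ is the Euclidean Hausdorff measure, equal on $A$ to the Lebesgue measure.
\end{Def}

Since $\B$ is a compact neighborhood of the origin, $0<\beta_d(A)<\infty$. Let $\Phi$ be a local $C^1$ parametrization of $\Sigma$ and let $B$ be a Borel subset of its image. The area element of $\sigma_{\tilde g}$ cancels the normalization of $\tau_\Sigma$, so
\begin{equation}\label{e:chart}
\mu_\Sigma(B)=\int_{\Phi^{-1}(B)}J_\Phi(y)\,dy,\qquad
J_\Phi=\big|\pi_NL_\Phi^{-1}(\partial_1\Phi\wedge\cdots\wedge\partial_n\Phi)\big|.
\end{equation}
The function $J_\Phi$ is continuous. Formula \eqref{e:chart} shows that $\mu_\Sigma$ does not depend on $\tilde g$, that $\mu_{z\Sigma}(zB)=\mu_\Sigma(B)$ for all $z\in\G$, and that $\mu_\Sigma(\cC_\Sigma)=0$.

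\section{Proof of the upper blow-up}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
By left invariance we may assume that $p=0$. Algebraic regularity is part of Theorem~\ref{t:blowup}. We use the notation of Section~\ref{s:planes} and orthonormal coordinates on $A$. Lemma~\ref{l:planes}(ii), applied to $\xi_0=\partial_1\Psi(0)\wedge\cdots\wedge\partial_n\Psi(0)$, and the equality $P\Psi(y)=y$ give
\[
J_\Psi(0)=|\pi_N\xi_0|=|P\xi_0|=1.
\]

The balls of radius $r$ that contain the origin are the sets $\B(\delta_rz,r)$ with $z\in\B$. They lie in $\B(0,2r)$, so for small $r$ they meet $\Sigma$ only inside $\Psi(U)$. By \eqref{e:chart} and $\det(\delta_r|_A)=r^N$,
\begin{equation}\label{e:rescaled}
\frac{\mu_\Sigma(\B(\delta_rz,r))}{r^N}=\int_{E_{r,z}}J_\Psi(\delta_ry)\,dy,
\qquad E_{r,z}=\Psi_r^{-1}\big(\B(z,1)\big).
\end{equation}
The compact set $K=P(\B(0,2))$ contains $A\cap\B(z,1)$, and by \eqref{e:graph} it also contains $E_{r,z}$. Theorem~\ref{t:blowup} and the uniform continuity of $d$ on compact sets give
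\[
\eta_r=\max_{y\in K}d(\Psi_r(y),y)\to0\qquad\text{as }r\to0^+.
\]
When $\eta_r<1$, the triangle inequality shows that for every $z\in\B$
\begin{equation}\label{e:sandwich}
A\cap\B(z,1-\eta_r)\subset E_{r,z}\subset A\cap\B(z,1+\eta_r).
\end{equation}
By Lemma~\ref{l:planes}(i), for each $s>0$ we have
\[
\max_{z\in\B(0,s)}\cH^n\big(A\cap\B(z,s)\big)=s^N\beta_d(A).
\]
Since $\B(0,1-\eta_r)\subset\B\subset\B(0,1+\eta_r)$, the inclusions \eqref{e:sandwich} imply
\[
(1-\eta_r)^N\beta_d(A)\le\sup_{z\in\B}\cH^n(E_{r,z})\le(1+\eta_r)^N\beta_d(A).
\]
Finally, $J_\Psi(\delta_ry)\to1$ uniformly on $K$. Hence the supremum of \eqref{e:rescaled} over $z\in\B$ converges to $\beta_d(A)$ as $r\to0^+$. By \eqref{e:density}, this proves \eqref{e:upper}.
\end{proof}

\section{Negligibility and area formulae}\label{s:area}

The two propositions of this section do not depend on the blow-up.

\subsection{Transversal submanifolds}
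As in \cite{MTV}, we cover a small Euclidean neighborhood of a characteristic point by metric balls. We count the balls by comparing volumes.

\begin{Pro}\label{p:transversal}
If $\Sigma$ is transversal, then $\cS_0^N(\cC_\Sigma)=0$.
\end{Pro}

\begin{proof}
Let $\ell$ be as in \eqref{e:vertical} and set $\kappa=\sum_{j>\ell}(j-\ell)\dim H^j$. The degree of a basis $n$-vector $e_{i_1}\wedge\cdots\wedge e_{i_n}$ is
\[
\ell n+\sum_{s=1}^n(d_{i_s}-\ell)\le\ell n+\kappa.
\]
Equality holds exactly when the factors include every $e_i$ with $d_i>\ell$ and no $e_i$ with $d_i<\ell$. By Lemma~\ref{l:planes}(i), a point satisfying \eqref{e:vertical} has degree $\ell n+\kappa$. Thus $N=\ell n+\kappa$.

We claim that for every $p\in\cC_\Sigma$ the sets $\Sigma_\rho=\{x\in p^{-1}\Sigma:|x|\le\rho\}$ satisfy
\begin{equation}\label{e:content}
\phi_\infty(\Sigma_\rho)=o(\rho^n)\qquad\text{as }\rho\to0^+.
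\end{equation}
Let $T=V_p$ be the tangent space of $p^{-1}\Sigma$ at $0$, and let $T_1$ be its closed Euclidean unit ball. Denote by $\Pi_\le$, $\Pi_\ge$ and $\Pi_>$ the orthogonal projections onto the sums of the layers $H^j$ with $j\le\ell$, $j\ge\ell$ and $j>\ell$, respectively. For $\lambda\ge1$ consider the compact set
\[
Z_\lambda=\lambda\,\Pi_\ge(T_1)+\Pi_\le(\B).
\]
We first show that
\begin{equation}\label{e:Z}
\vol(Z_\lambda)=O(\lambda^{n-1})\qquad\text{as }\lambda\to\infty.
\end{equation}
This is clear if $\dim\Pi_\ge(T)<n$. It also holds if $\Pi_>(T)\ne\Pi_>(\G)$, since then $Z_\lambda$ lies in a proper subspace. Suppose that neither case occurs. Then the coordinate functions $x_i$ with $d_i\ge\ell$ span the dual space $T^*$, and those with $d_i>\ell$ are linearly independent in $T^*$. The latter can be completed to a basis of $T^*$ by coordinates with $d_i=\ell$. The corresponding component of $\xi_p$ is nonzero and has degree $N$, which contradicts $p\in\cC_\Sigma$. This proves \eqref{e:Z}.

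Now fix $\lambda$, write $\rho=\lambda r^\ell$ and let $r\to0^+$. Let $\Delta_r$ be the linear map that multiplies $H^j$ by $r^{-\min\{j,\ell\}}$. Then
\begin{equation}\label{e:Delta}
r^\ell\Delta_r\to\Pi_\ge,\qquad\Delta_r\delta_r\to\Pi_\le,\qquad\det(\Delta_r\delta_r)=r^\kappa.
\end{equation}
Uniformly for $x\in\Sigma_\rho$ and $b\in\B$, we have
\[
x\,(\delta_rb)=x+\delta_rb+O(|x|\,|\delta_rb|)=P_Tx+\delta_rb+o(r^\ell),
\]
and $P_Tx\in\lambda r^\ell T_1$. By \eqref{e:Delta}, the map $\Delta_r$ therefore sends $\bigcup_{x\in\Sigma_\rho}\B(x,r)$ into a Euclidean neighborhood of $Z_\lambda$ of radius $o(1)$. Since $Z_\lambda$ is compact, this neighborhood has volume $\vol(Z_\lambda)+o(1)$.

Take a maximal disjoint family of balls $\B(x,r)$ with centers in $\Sigma_\rho$, and let $k$ be their number. The image of each ball under $\Delta_r$ has volume $r^\kappa\vol(\B)$, so
\[
k\,r^\kappa\vol(\B)\le\vol(Z_\lambda)+o(1).
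\]
The concentric balls of radius $2r$ cover $\Sigma_\rho$. Hence $\phi_\infty(\Sigma_\rho)\le k(2r)^N=2^Nk\,r^\kappa\lambda^{-n}\rho^n$, and
\[
\limsup_{\rho\to0^+}\frac{\phi_\infty(\Sigma_\rho)}{\rho^n}\le\frac{2^N\vol(Z_\lambda)}{\lambda^n\vol(\B)}.
\]
Letting $\lambda\to\infty$ and using \eqref{e:Z}, we obtain \eqref{e:content}.

To conclude, let $\Phi:U\to\Sigma$ be a local parametrization, with $U\subset\R^n$ open and bounded, and let $\ep>0$. If $p=\Phi(y_0)\in\cC_\Sigma$, then $|p^{-1}\Phi(y)|=O(|y-y_0|)$. By \eqref{e:content} and left invariance, every sufficiently small half-open dyadic cube $R$ containing $y_0$ satisfies
\[
R\subset U\qquad\text{and}\qquad\phi_\infty(\Phi(R))\le\ep\,\cL^n(R),
\]
where $\cL^n$ is the Lebesgue measure. The maximal dyadic cubes with these two properties are disjoint and cover $\Phi^{-1}(\cC_\Sigma)$. Thus $\phi_\infty(\cC_\Sigma\cap\Phi(U))\le\ep\,\cL^n(U)$. Since $\ep$ is arbitrary and countably many such parametrizations cover $\Sigma$, the proof is complete.
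\end{proof}

\subsection{Curves}
The following result of \cite{KM} can be read from the Riemannian length of the dilated curve.

\begin{Pro}\label{p:curves}
If $n=1$, then $\cS_0^N(\cC_\Sigma)=0$.
\end{Pro}

\begin{proof}
Choose $c>0$ such that $\B$ contains the closed Riemannian ball of center $0$ and radius $c$ for the metric $g$. Let $\gamma:[a,b]\to\Sigma$ be a $C^1$ parametrization of a compact arc $\Gamma$. The vector $v=L_\gamma^{-1}\gamma'$ takes values in $H^1\oplus\cdots\oplus H^N$. By \eqref{e:L} and \eqref{e:chart}, the $g$-length $l_r$ of $\delta_{1/r}\circ\gamma$ satisfies
\[
r^Nl_r=\int_a^b|r^N\delta_{1/r}v|\,dt\ \longrightarrow\ \int_a^b|\pi_Nv|\,dt=\mu_\Sigma(\Gamma)\qquad\text{as }r\to0^+.
\]
Cut $\delta_{1/r}\Gamma$ into at most $1+l_r/c$ arcs of length at most $c$. By left invariance, each of them lies in a closed unit ball of $d$. Hence $\Gamma$ is covered by at most $1+l_r/c$ balls of radius $r$. Letting $r\to0^+$ gives
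\[
\cS_0^N(\Gamma)\le c^{-1}\mu_\Sigma(\Gamma).
\]
Every open subset of $\Sigma$ is a countable union of compact arcs that meet only at their endpoints, and $\mu_\Sigma$ has no atoms. So the same inequality holds for open subsets of $\Sigma$. Since $\mu_\Sigma(\cC_\Sigma)=0$, the set $\cC_\Sigma$ is contained in open subsets of $\Sigma$ of arbitrarily small $\mu_\Sigma$ measure, and the claim follows.
\end{proof}

\subsection{The area formula}

\begin{proof}[Proof of Theorem~\ref{t:area}]
We apply Theorem~\ref{t:diff} with $\mu=\mu_\Sigma$ and $E=\cM_\Sigma$. Since $\Sigma$ is embedded, $\cM_\Sigma$ is a Borel set and it is covered by countably many open subsets of $\G$ of finite $\mu_\Sigma$ measure. By Theorem~\ref{t:upper}, the density $\theta^N(\mu_\Sigma,p)=\beta_d(A_p\Sigma)$ is positive and finite on $\cM_\Sigma$.

Let $Y\subset\cM_\Sigma$ be $\cS_0^N$ null. For each integer $k\ge1$, let $Y_k$ be the set of $p\in Y$ such that $\mu_\Sigma(\B(z,r))\le kr^N$ whenever $p\in\B(z,r)$ and $r<1/k$. Summing over a covering of $Y_k$ by small balls gives $\mu_\Sigma(Y_k)\le k\,\cS_0^N(Y_k)=0$. Since the density is finite, $Y=\bigcup_kY_k$, and so $\mu_\Sigma(Y)=0$. Theorem~\ref{t:diff} and the equality $\mu_\Sigma(\cC_\Sigma)=0$ now give \eqref{e:areaM}, and hence \eqref{e:area} when $\cS_0^N(\cC_\Sigma)=0$.

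If $\Sigma$ is horizontal, then all of its points have degree $n$ by Lemma~\ref{l:planes}(i), so $\cC_\Sigma$ is empty. The transversal and one dimensional cases are Propositions~\ref{p:transversal} and~\ref{p:curves}.
\end{proof}

\begin{Rem}\label{r:kaufman}
The negligibility condition cannot be dropped from \eqref{e:area}, even when $\iota=2$. Kaufman \cite{Kau} constructed a $C^1$ map $f$ from $[0,1]^3$ onto $[0,1]^2$ with $\rank df\le1$ everywhere. Let $\G$ be the commutative group with $H^1=\R^3$ and $H^2=\R^2$, and let $\Sigma$ be the graph of $f$ over the open cube. Its pointwise degree is $3+\rank df$, so $N=4$.

The image under $f$ of the boundary of the cube has zero area, by the Euclidean area formula. The same holds for the interior points of rank one, by the constant rank theorem. Hence the projection of $\cC_\Sigma$ to $H^2$ has positive area. A ball of radius $r$ projects to a set whose area is a fixed multiple of $r^4$, so $\cS_0^4(\cC_\Sigma)>0$. Thus \eqref{e:area} fails for $B=\cC_\Sigma$.
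\end{Rem}

\begin{thebibliography}{99}

\bibitem{Bel}
A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, Basel, 1996, 1--78.

\bibitem{CEM}
F.~Corni, F.~Essebei and V.~Magnani, \emph{A minimal regularity for the area formula in the Engel group}, arXiv:2602.00346 (2026).

\bibitem{Die}
J.~Dieudonn\'e, \emph{Foundations of Modern Analysis}, Academic Press, New York, 1960.

\bibitem{FS}
G.~B.~Folland and E.~M.~Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{GJ}
R.~Ghezzi and F.~Jean, \emph{Hausdorff volume in non equiregular sub-Riemannian manifolds}, Nonlinear Anal. 126 (2015); arXiv:1501.05342.

\bibitem{Gro}
M.~Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, Basel, 1996, 79--323.

\bibitem{Kau}
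R.~Kaufman, \emph{A singular map of a cube onto a square}, J. Differential Geom. 14 (1979), 593--594.

\bibitem{KM}
R.~Korte and V.~Magnani, \emph{Measure of curves in graded groups}, Illinois J. Math. 56 (2012), 353--366.

\bibitem{LM}
G.~M.~Leccese and V.~Magnani, \emph{A study of measure-theoretic area formulas}, Ann. Mat. Pura Appl. 201 (2022); arXiv:2012.12349.

\bibitem{LR}
E.~Le~Donne and S.~Rigot, \emph{Besicovitch covering property on graded groups and applications to measure differentiation}, J. Reine Angew. Math. 750 (2019), 241--297.

\bibitem{Mag15}
V.~Magnani, \emph{On a measure-theoretic area formula}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 885--891.

\bibitem{Mag19}
V.~Magnani, \emph{Towards a theory of area in homogeneous groups}, Calc. Var. Partial Differential Equations 58 (2019), no.~3; arXiv:1810.08094. Theorem and section numbers refer to the preprint of October 2018.

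\bibitem{MTV}
V.~Magnani, J.~T.~Tyson and D.~Vittone, \emph{On transversal submanifolds and their measure}, J. Anal. Math. 125 (2015), 319--351; arXiv:1211.6607.

\bibitem{MV}
V.~Magnani and D.~Vittone, \emph{An intrinsic measure for submanifolds in stratified groups}, J. Reine Angew. Math. 619 (2008), 203--232; arXiv:math/0608089.

\end{thebibliography}

\end{document}
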